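\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\st}[2]{\par\medskip{\bf #1} #2.\ }
\newcommand{\proof}{\par{\sl Proof.}\ }
\newcommand{\qed}{\ $\Box$\par\medskip}

\begin{document}
\begin{center}
{\bf FREE $\C_+$-ACTIONS ON NORMAL CONTRACTIBLE THREEFOLDS\\ ARE TRANSLATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT. {\small We prove that a free algebraic $\C_+$-action on a normal affine threefold $X$ is a translation if and only if the morphism $X\to X//\C_+$ is a homology equivalence. For factorial $X$ this happens if and only if $H^3(X,\Z)=0$. In particular, every free action on a normal contractible affine threefold is a translation. The last statement is false without normality, and the criterion is false in every dimension greater than three. We also construct a free action on $\C^8$ with quotient $\C^7$ which is not a translation.}

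\sect{1. Introduction.}
An algebraic action of the additive group $\C_+$ on a complex affine variety $X$ is {\em free} if it has no fixed points. It is a {\em translation} if $X$ is equivariantly isomorphic to $S\times\C$, with the group acting by addition on the second factor. Free actions on $\C^2$ are translations by Rentschler's theorem [Re], while Winkelmann [Wi] found a free action on $\C^4$ which is not. The case of $\C^3$ was settled by Kaliman [Ka04]. He proved that a free action on a smooth factorial affine threefold $X$ with $H_2(X)=H_3(X)=0$ is a translation if $S=X//\C_+$ is smooth (in [Ka18, Introduction] this is stated without the condition on $S$). Kaliman and Saveliev [KaSa] used gauge theory to show that $S$ is smooth whenever $X$ is smooth and contractible.

In this paper $X$ is only normal, and we find a condition which is necessary as well as sufficient. The quotient morphism $\pi:X\to S$ is a trivial bundle outside a curve $\G$. Over a point of $\G$, the transversals to the orbits give finitely many multivalued sections $t_i$ of this bundle, and all differences $t_i-t_j$ have poles. From $H^3(X,\Z)=0$ we obtain weights $n_j$ such that the products $\prod_{j\ne i}(t_i-t_j)^{n_j}$ have the same divisor for all $i$ (Lemma 3.3). The main step is that such a configuration is rigid (Proposition 4.2), whatever the singularities of $X$ and $S$ are. It follows that at most one branch of $\G$ at each point is essential (Proposition 4.3). The identity $\sum_i\prod_{j\ne i}(t_i-t_j)^{-1}=0$ excludes this branch too (Proposition 5.1). This gives our main result.

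\st{Theorem}{1} {\em For a free $\C_+$-action on a normal affine threefold $X$ with quotient morphism $\pi:X\to S$ the following are equivalent:

{\rm (i)} the action is a translation;

{\rm (ii)} $\pi$ induces an isomorphism of integral homology;

{\rm (iii)} $H^3(X,\Z)=0$ and $\pi^*:H^2(S,\Z)\to H^2(X,\Z)$ is surjective.

\noindent If $X$ is $\Q$-factorial, they are also equivalent to

{\rm (iv)} $H^3(X,\Z)=0$ and $\pi^*:\Pic S\to\Pic X$ is surjective.}

\st{Corollary}{2} {\em {\rm (1)} Every free $\C_+$-action on a normal affine threefold with $H^2(X,\Z)=H^3(X,\Z)=0$, for instance on a contractible one, is a translation.

{\rm (2)} A free $\C_+$-action on a factorial affine threefold $X$ is a translation if and only if $H^3(X,\Z)=0$.

{\rm (3)} A free $\C_+$-action on $\C^n$ is a translation if it commutes with an action of a torus $T$ such that $\dim \C^n//T\le 3$.}
\medskip

Neither normality nor the bound on the dimension can be dropped. Moreover, since $\C^3//\C_+\simeq\C^2$ by [Miy], one might hope to extend Kaliman's theorem to $\C^n$ by assuming that the quotient is $\C^{n-1}$. This fails as well.

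\st{Theorem}{3} {\em There are free $\C_+$-actions which are not translations

{\rm (1)} on an irreducible contractible (non-normal) affine threefold;

{\rm (2)} on a smooth affine variety of any dimension $n\ge4$, with a quotient morphism which is smooth and induces an isomorphism of integral homology;

{\rm (3)} on $\C^n$ for any $n\ge 8$, with quotient $\C^{n-1}$.}
\medskip

Part (3) uses a modification of Alp\"oge's counterexample to the Jacobian conjecture (see [Ga], [vD]). We do not know whether such actions exist on $\C^n$ for $4\le n\le7$.

\sect{2. The condition $H^3(X)=0$.}
\medskip

Cohomology has integer coefficients unless stated otherwise. We put $H^k_E(X)=H^k(X,X\setminus E)$ and denote by $[f]\in H^1$ the winding class of a nowhere vanishing function $f$. Germs are represented by small conical neighborhoods.

Up to and including Proposition 5.1, $X$ is a normal affine threefold with a free action, $H^3(X)=0$, and one of the following holds:

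(a) $H^2(S)\to H^2(X)$ is surjective;

(b) $X$ is $\Q$-factorial and $\Pic S\to\Pic X$ is surjective.

\noindent Here $S$ is a normal affine surface by [Za]. Let $\partial$ be the locally nilpotent derivation of the action. Choose $u\in\C[X]$ with $h=\partial u\ne0$ and $\partial h=0$. Put $t=u/h$, $\G=\{h=0\}\subset S$, and $E=\pi^{-1}(\G)$. Then $(\pi,t)$ identifies $X\setminus E$ equivariantly with $(S\setminus\G)\times\C$.

Every orbit $q$ is a closed curve isomorphic to $\C$. Choose $x_q\in q$ and $g\in\C[X]$ with $\partial g(x_q)\neq0$. The germ $V_q$ of $\{g=g(x_q)\}$ at $x_q$ will be called a {\em transversal}. By the implicit function theorem the action map $\C\times V_q\to X$ is locally biholomorphic. Hence $V_q$ is a normal surface germ, unramified over $S\setminus\G$. Its link $M_q$ is a closed connected oriented 3-manifold.

Let $L\subset E$ be a finite union of orbits such that $E$ and $X$ are smooth along $E\setminus L$. Since orbits are contractible and $X$ is locally a product along them, restriction to the transversals gives $H^{k+1}_L(X)\simeq\bigoplus_{q\subset L}H^k(M_q)$ for $k\ge1$. Together with the Thom isomorphism this yields, for $k=2,3$, an exact sequence
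\begin{equation}
H^k_E(X)\longrightarrow H^{k-2}(E\setminus L)\longrightarrow\bigoplus_{q\subset L}H^k(M_q).
\end{equation}
The last arrow is restriction to $E\cap M_q$ followed by the Gysin map.

\st{Lemma}{2.1} {\em {\rm (1)} Every component $\G_\nu$ of $\G$ is dominated by exactly one component $E_\nu$ of $E$, and $E$ has no other components. In particular, the fibers of $\pi$ are finite unions of orbits, and each $V_q$ is finite over the germ $(S,\pi(q))$.

{\rm (2)} If a positive multiple of $E_\nu$ is locally principal in the analytic sense, then on each $V_q$ it is the divisor of $\varphi\circ\pi$ for a holomorphic germ $\varphi$ on $(S,\pi(q))$.}

\proof Suppose that $\G_\nu$ is not dominated. Take a rational function on $S$ whose only polar curve is $\G_\nu$. Multiply it by a high power of a regular function which vanishes at the images of the contracted components of $E$, but not identically on $\G_\nu$. The product is regular on $X$ and invariant, but is not regular on $S$. This is absurd, so every $\G_\nu$ is dominated.

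Assume (b). A Cartier divisor supported in $E$ has the form $\pi^*\Delta+\operatorname{div}f$ with $\Delta$ Cartier. The function $f$ is a unit on the generic fiber, so $f\in\C(S)$, and our divisor is the pullback of a Cartier divisor. Applied to multiples of the components of $E$, this gives (1). It also gives (2), since by faithful flatness an analytically locally principal divisor is Cartier.

Assume (a). As $H^*(S\setminus\G)\simeq H^*(X\setminus E)$, the four lemma shows that $\pi^*:H^2_\G(S)\to H^2_E(X)$ is surjective. The {\em multiplicity} of a class in one of these groups along a component is its value on a small transversal disc. We use Mumford's result [Mu] that the link of a curve germ on a normal surface germ is rationally null-homologous in the link of the surface.

By this result and the sequence (1), for each component $E'$ of $E$ some class in $H^2_E(X,\Q)$ has multiplicity 1 along $E'$ and 0 along the other components. Write it as $\pi^*\alpha$. Its multiplicity along a component dominating $\G_\nu$ is a positive multiple of the multiplicity of $\alpha$ along $\G_\nu$. So if $E'$ dominates $\G_\nu$, no other component does. If $\pi(E')$ is a point $s$, all multiplicities of $\alpha$ vanish. Then, for a neighborhood $U$ of $s$, the class $\alpha|_U\in H^1(U\setminus\G,\Q)$ extends to $U\setminus s$. A disc transversal to $E'$ is mapped onto a curve germ at $s$, so $\pi^*\alpha$ vanishes on it by Mumford's result. This contradiction proves (1).

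The divisor in (2) has a class in $H^2_E(X)$, which we write as $\pi^*\alpha$. Its restriction to $H^2_E(V_q)=H^1(V_q\setminus E)$ is $[f]$, where $f$ is a local equation. Let $n$ be the degree of $V_q$ over its image $U$. The norm of $f$ has winding class $n\alpha|_U$. So it has an $n$-th root $\varphi$ on $U\setminus\G$, which extends to $U$ by normality. Now $[\varphi\circ\pi]=[f]$, whence these two functions have the same divisor.\qed

Choose a finite set $F\subset\G$ with the following properties. The varieties $\G^*=\G\setminus F$ and $E^*=\pi^{-1}(\G^*)$ are smooth and lie in the smooth parts of $S$ and $X$. There is an equivariant isomorphism $E^*\simeq Z^*\times\C$, and $\pi$ induces a finite unramified covering $\theta:Z^*\to\G^*$. We may enlarge $F$ at will; in particular, it can be made to contain any given point of $\G$. Let $d_\nu$ be the degree of the connected curve $Z^*_\nu=\theta^{-1}(\G_\nu^*)$ over $\G^*_\nu$, let $m_\nu$ be the multiplicity of $E_\nu$ in the pullback of $\G_\nu^*$, and put $D_\nu=m_\nu d_\nu$.

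Extend $\theta$ to a finite morphism from a smooth affine curve $Z$ to the normalization of $\G$. The points $z\in Z\setminus Z^*$ will be called {\em punctures}. Thus $y=\theta(z)$ is a branch of $\G$ at a point of $F$. Let $e_z$ be the ramification index of $\theta$ at $z$, and write $m_y,D_y$ for the numbers attached to the component containing $y$. The values of $\zeta\in H^1(Z^*)$ and $\eta\in H^1(\G^*)$ on small loops around $z$ and $y$ are denoted by $\zeta(z)$ and $\eta(y)$. For an orbit $q$ over $s\in F$ and a puncture $z$ over $s$, let $N(q,z)\ge0$ be the degree of $V_q\cap E^*\to Z^*$ near $z$. It is the number of points in which $V_q$ meets an orbit $q'\in Z^*$ close to $z$.

The next lemma is a cohomological form of the comparison of exact sequences in [Ka04, Section 3].

\st{Lemma}{2.2} {\em Suppose that $\zeta\in H^1(Z^*)$ satisfies
\begin{equation}
\sum_z N(q,z)\zeta(z)=0
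\end{equation}
for every orbit $q$ over $F$. Then there is $\eta\in H^1(\G^*)$ such that $\zeta=m_\nu\theta^*\eta$ on each $Z_\nu^*$, and the sum of $\eta(y)$ over the branches at any point of $F$ is zero.}

\proof Use the sequence (1) with $k=3$ and $L=\pi^{-1}(F)$. The image of $\zeta$ in $H^3(M_q)=\Z$ is the sum (2), so $\zeta$ comes from $H^3_E(X)$. Since $H^3(X)=0$, it is the residue of a class in $H^2(X\setminus E)=H^2(S\setminus\G)$. Let $\eta$ be the residue of the same class along $\G^*$. The Thom class of $\G^*_\nu$ pulls back to $m_\nu$ times that of $E_\nu\cap E^*$, which gives the first claim. The second follows from the analogue of (1) for $F\subset\G\subset S$.\qed

\st{Corollary}{2.3} {\em Fix $s\in F$, and let $q,z,y$ run over the orbits, punctures, and branches over $s$.

{\rm (1)} If integers $\zeta(z)$ satisfy the relations $(2)$, then $\zeta(z)=m_ye_z\eta(y)$, where $y=\theta(z)$ and the $\eta(y)$ are integers with zero sum.

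{\rm (2)} There are $\mu_q\in\Q$ such that $\sum_q\mu_qN(q,z)=1/D_{\theta(z)}$ for all $z$. In particular, for every $z$ there is an orbit $q$ with $N(q,z)>0$.}

\proof As $H^2(Z)=0$, some class in $H^1(Z^*)$ takes the given values over $s$ and the value 0 at all other punctures. So (1) follows from Lemma 2.2. For such $\zeta$ we get $\sum_z\zeta(z)/D_{\theta(z)}=\sum_y\eta(y)=0$. Hence this linear form in $\zeta$ is a rational combination of the forms in $(2)$.\qed

\sect{3. Sheets over a point.}
\medskip

Fix $s\in\G$. Choose a normal surface germ $(W,o)$, finite and Galois over $(S,s)$, which dominates all $V_q$ with $\pi(q)=s$. A {\em sheet} of such an orbit $q$ is a map $\sigma_i:W\to V_q$ over $S$. The number of sheets of $q$ is the degree of $V_q$ over $S$. Let $\Omega_s$ be the set of sheets of all orbits over $s$, and put $t_i=t\circ\sigma_i$. This is a meromorphic function on $W$ with poles only over $\G$. The following fact is an analogue of Fieseler's separatedness criterion for surfaces [Fi].

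\st{Lemma}{3.1} {\em For $i\ne j$ the function $f_{ij}=1/(t_i-t_j)$ is holomorphic and vanishes at $o$.}

\proof By normality it suffices to show that $|t_i-t_j|\to\infty$ as we approach $o$ through points not over $\G$. Otherwise $c_n=t_j(w_n)-t_i(w_n)\to c\in\C$ for such a sequence $w_n\to o$. We have $\sigma_j(w_n)=c_n\cdot\sigma_i(w_n)$, so $\sigma_j(o)=c\cdot\sigma_i(o)$. Thus both sheets belong to one orbit $q$, and $c=0$ by freeness. The action map is injective near $(0,x_q)$, so $\sigma_i(w_n)=\sigma_j(w_n)$ for large $n$. Since $V_q$ is unramified over $S\setminus\G$, we get $\sigma_i=\sigma_j$.\qed

Put $\delta_i=\prod_{j\ne i}f_{ij}$. By Galois symmetry there is a holomorphic function $\delta_q$ on $V_q$ such that $\delta_i=\delta_q\circ\sigma_i$ for all sheets $i$ of $q$. Summing the residues of $1/\prod_j(T-t_j)$ we obtain
\begin{equation}
\sum_{i\in\Omega_s}\delta_i=0\qquad\mbox{if }|\Omega_s|\ge2 .
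\end{equation}
One transversal to $q$ is carried onto another by moving along the orbits for a holomorphic time. So a change of transversals adds holomorphic functions to the $t_i$, and multiplies $f_{ij}$ and $\delta_i$ by units equal to 1 at $o$. Note also that for $p\in\G_\nu^*$ each transversal over $p$ is the $m_\nu$-sheeted cyclic cover of $(S,p)$ branched along $\G$. Hence $|\Omega_p|=D_\nu$.

Let $b\subset W$ be an irreducible curve germ over a branch $y$ of $\G$ at $s$. Take $w\in b\setminus o$ close to $o$, with image $p\in\G^*$. By Corollary 2.3 (2), the germ $(W,w)$ dominates all transversals over $p$, and we use it to define $\Omega_p$. The germ of $\sigma_i$ at $w$ is, up to a change of transversal, a sheet $\bar\imath$ of the orbit through $\sigma_i(w)$. We call the map $\Omega_s\to\Omega_p$, $i\mapsto\bar\imath$, {\em specialization along $b$}. Since $t_i-t_{\bar\imath}$ is holomorphic at $w$,
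\begin{equation}
\ord_bf_{ij}=0\ \mbox{ if }\bar\imath=\bar\jmath,\qquad
\ord_bf_{ij}=\ord_bf_{\bar\imath\bar\jmath}>0\ \mbox{ if }\bar\imath\ne\bar\jmath .
\end{equation}

\st{Lemma}{3.2} {\em Let an orbit $q'$ over $p$ be close to the puncture $z$. Then each sheet of $q'$ is the specialization of exactly $N(q,z)$ sheets of $q$. In particular, specialization is surjective.}

\proof The number of maps $(W,w)\to V_q$ over $S$ is at most the degree of $V_q$. So each of them is the germ of exactly one sheet of $q$. It remains to note that $V_q$ meets $q'$ in $N(q,z)$ points, and its germ at each of them is a transversal to $q'$.\qed

For $s\in\G^*$ specialization is bijective. Hence the order of $\delta_q$ along $E\cap V_q$ is a locally constant function of $q\in Z^*$. We denote its value on the connected curve $Z_\nu^*$ by $m_\nu r_\nu$, where $r_\nu\in\Q$.

\st{Lemma}{3.3} {\em There are integer weights $n_i$, $i\in\Omega_s$, with positive sum such that

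{\rm (1)} for every $b$, all fibers of specialization along $b$ have the same total weight;

{\rm (2)} the functions $\prod_{j\ne i}f_{ij}^{n_j}$, $i\in\Omega_s$, have the same divisor.}

\proof Let $n>0$ be a common denominator of the numbers $\mu_q$ from Corollary 2.3. Give each sheet of $q$ the weight $n\mu_q$. Let $b$ lie over $\G_\nu$. By Lemma 3.2 every fiber has weight $n/D_\nu$, and the total weight is $n$. If $\varepsilon$ is the ramification index of $W\to S$ along $b$, then (4) gives
$$\sum_{j\ne i}n_j\ord_bf_{ij}=\frac n{D_\nu}\ord_b\delta_{\bar\imath}=\frac{n\varepsilon r_\nu}{D_\nu}.$$
This does not depend on $i$. The $f_{ij}$ have no zeros outside the curves $b$.\qed

\sect{4. Rigidity of the sheets.}
\medskip

We need a form of the known finiteness of the set of polynomials with given fixed-point multipliers (cf. [Su]).

\st{Lemma}{4.1} {\em Let $k\ge2$. There are only finitely many tuples of distinct complex numbers $\tau_1=0,\tau_2=1,\tau_3,\dots,\tau_k$ with prescribed ratios $P'(\tau_j)/P'(\tau_1)$, where $P=\prod_j(T-\tau_j)$.}

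\proof We show that this algebraic set has no nonzero tangent vectors. Write a tangent vector as $(p(\tau_j))_j$, where $p$ is a polynomial of degree less than $k$ with $p(0)=p(1)=0$. The derivative of $\log P'(\tau_j)$ along it is $Q(\tau_j)$, where
$$Q(T)=\sum_{l=1}^k\frac{p(T)-p(\tau_l)}{T-\tau_l}-p'(T).$$
The $k$ values $Q(\tau_j)$ are equal, so $Q$ is constant. But if $p$ has leading term $cT^e$, then $2\le e<k$ and $Q$ has leading term $(k-e)cT^{e-1}$. Thus $p=0$.\qed

In the language of non-archimedean potential theory, the weights in the next proposition form an equilibrium measure on the unit discs about the $t_i$, for all valuations centered at $o$ at once.

\st{Proposition}{4.2} {\em Let $t_i$, $i\in\Omega$, be finitely many (at least two) meromorphic functions on a normal surface germ $(W,o)$, such that all $f_{ij}=1/(t_i-t_j)$ are holomorphic and vanish at $o$. Let $n_i$ be integers with positive sum, such that the functions $\Delta_i=\prod_{j\ne i}f_{ij}^{n_j}$ have the same divisor. Then

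{\rm (1)} all $n_i$ are positive;

{\rm (2)} if $n_i$ is minimal, one of the functions $f_{il}$, $l\ne i$, divides all the others.}

\proof Let $\gamma(\lambda)$ be a holomorphic arc in $W$ with $\gamma(0)=o$, on which no $f_{ij}$ vanishes identically. Put $\rho_{ij}=\ord_0(f_{ij}\circ\gamma)>0$ and $\rho_{ii}=0$. Since $\rho_{ij}$ is the pole order of $(t_i-t_j)\circ\gamma$, it is an ultrametric on $\Omega$. For $R\ge0$ put
$$w_i(R)=\sum_{j:\,\rho_{ij}\le R}n_j,\qquad J_i(R)=\int_0^Rw_i .$$
For large $R$ we have $J_i(R)=R\sum_jn_j-\ord_0(\Delta_i\circ\gamma)$. This is independent of $i$, since the ratios $\Delta_i/\Delta_j$ are units. Also $w_i=w_j$ on $[\rho_{ij},\infty)$. Therefore
\begin{equation}
J_i(R)=J_j(R)\qquad\mbox{for }R\ge\rho_{ij}.
\end{equation}

We claim that $w_i(R)$ always has the same sign ($+$, $-$, or $0$) as $n_i$. Use induction on the finitely many values of $R>0$ at which a ball changes. If the claim holds below $R$, then $J_j(R)$ has the sign of $n_j$ for every $j$. By (5), all weights in a closed ball of radius $R$ have the same sign, which proves the claim for $R$. Taking $R$ large we get (1).

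Now let $n_i$ be minimal. Put $\rho=\min_{l\ne i}\rho_{il}$ and $I=\{j:\rho_{ij}\le\rho\}$. For $j\in I$ we have
$$\rho n_i=J_i(\rho)=J_j(\rho)\ge\rho n_j\ge\rho n_i .$$
So $n_j=n_i$, and $w_j=n_j$ on $[0,\rho)$. Hence any two distinct elements of $I$ are at distance exactly $\rho$, and the numbers
$$\tau_j=\lim_{\lambda\to0}\lambda^\rho\,(t_j-t_i)(\gamma(\lambda)),\qquad j\in I,$$
are distinct. For $j\in I$ and $l\notin I$ the ratio $f_{jl}/f_{il}$ tends to 1 along $\gamma$. Consequently, with $P=\prod_{j\in I}(T-\tau_j)$,
$$\bigl(P'(\tau_j)/P'(\tau_i)\bigr)^{n_i}=(\Delta_i/\Delta_j)(o).$$
The right side does not depend on $\gamma$. By Lemma 4.1 there are only finitely many possibilities for $I$ and for the tuple $(\tau_j)$ up to a common factor.

Consider the meromorphic map from $W$ to projective space with homogeneous coordinates $f_{il}$, $l\neq i$. Its limit along $\gamma$ has coordinates $1/\tau_l$ for $l\in I$ and $0$ for $l\notin I$. Every point over $o$ of the closure of its graph is such a limit, so there are finitely many of them. They form a connected set because $W$ is normal. Hence there is only one. If its $j$-th coordinate is nonzero, all $f_{il}/f_{ij}$ are bounded near $o$, and therefore holomorphic.\qed

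\st{Proposition}{4.3} {\em Let $s\in\G$ and $|\Omega_s|\ge2$. Then exactly one branch $y$ of $\G$ at $s$ has $D_y>1$, and specialization along every $b$ over $y$ is bijective.}

\proof Apply Proposition 4.2 to the weights from Lemma 3.3. If $n_i$ is minimal, there is a curve germ $b$ on which all $f_{il}$ vanish. Let $y$ be the branch below it. By (4), $\{i\}$ is a fiber of specialization along $b$. So every fiber has weight $n_i$. As each sheet has weight at least $n_i>0$, all fibers are singletons. Thus $D_y=|\Omega_s|>1$, and Lemma 3.2 gives
$$\sum_qN(q,z)=1\qquad\mbox{for all $z$ over }y .$$
By the same lemma specialization is bijective along every curve over $y$.

Each $V_q$ maps onto $(S,s)$, so there is a puncture $z_q$ over $y$ with $N(q,z_q)=1$. Then $N(q',z_q)=0$ for $q'\ne q$. Let $z'$ be a puncture over another branch $y'$. Put $\zeta(z')=1$, $\zeta(z_q)=-N(q,z')$, and $\zeta=0$ at the remaining punctures. The relations (2) hold. By Corollary 2.3 (1), the product of integers $m_{y'}e_z\eta(y')$ equals 1 for $z=z'$, and equals 0 for any other $z$ over $y'$. Hence there is no other $z$, and $m_{y'}=e_{z'}=1$. That is, $D_{y'}=1$.\qed

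\sect{5. Main theorem.}

\st{Proposition}{5.1} {\em $D_\nu=1$ for every $\nu$.}

\proof Assume that $D_1>1$, and write $m,d,r$ for $m_1,d_1,r_1$. Let $s\in\G_1$. Then $|\Omega_s|\ge D_1$ and Proposition 4.3 applies. Together with (4) it shows that for every $q$ over $s$ the divisor of $\delta_q$ is $mr(E_1\cap V_q)$. So $mrE_1$ is analytically locally principal. By Lemma 2.1 (2), $r$ is an integer and $r\G_1$ has a local equation $\varphi_s$ at $s$. Thus $\delta_i/\varphi_s$ is a unit on $W$ for every $i\in\Omega_s$.

Choose $g\in\C[S]$ with a simple zero along $\G_1$. Enlarge $F$ so that the other zeros of $g$ miss $\G_1^*$. For $q\in Z_1^*$ put
$$\psi(q)=(\delta_q/g^r)(x_q)\ne0 .$$
This does not depend on the transversals. Since specialization along $\G_1$ is bijective, the value of $\psi$ on the orbit through $\sigma_i(w)$ is $(\delta_i/g^r)(w)$. This holds for all $s\in\G_1$, $i\in\Omega_s$, and $w\in W$ over $\G_1^*$. In particular, $\psi$ is holomorphic. Moreover, its winding number at a puncture $z$ over $s$ is $e_zk_y$, where $k_y$ is the order of $(\varphi_s/g^r)|_{\G_1}$ on the branch $y=\theta(z)$.

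The transversals are germs of algebraic surfaces, so $t_i$ and $\delta_i/g^r$ are algebraic over $\C(S)$. Scale an equation of $\delta_i/g^r$ so that its coefficients are regular and not all zero at the generic point of $\G_1$, and restrict it to $\G_1$. We see that $\psi$ is algebraic over $\C(\G_1)$. Being single-valued and holomorphic, it is a regular function on $Z_1^*$.

Since $\G_1$ is affine, there is $\eta_0\in H^1(\G_1^*)$ with $\eta_0(y)=k_y$ for all $y$. The class $[\psi]-\theta^*\eta_0$, extended by zero to the other components of $Z^*$, vanishes at all punctures. By Lemma 2.2, $[\psi]=\theta^*\eta$ for some $\eta\in H^1(\G_1^*)$. Hence the norm of $\psi$ has winding class $d\cdot\eta$, and equals $\chi^d$ for a holomorphic function $\chi$ on $\G_1^*$. The regular function $\psi^d/(\chi^d\circ\theta)$ has zero winding class. So it has no zeros or poles on the completion of $Z_1^*$ and is constant. Therefore $\psi$ is a constant multiple of $\chi\circ\theta$, and it is constant on the fibers of $\theta$.

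Now take the identity (3) at a point of $\G_1^*$, divide it by $g^r$, and evaluate at $o$. We get $D_1\psi=0$, a contradiction.\qed

{\bf Proof of Theorem 1.} We have $H^3(S)=0$, because an affine surface has $H_3=0$ and torsion-free $H_2$ [Na]. Hence (i) implies (ii), and (ii) implies (iii). Also (i) implies (iv), since $S$ is normal.

Assume (iii), or assume (iv) with $X$ being $\Q$-factorial. By Lemma 3.2 and Propositions 4.3 and 5.1, $|\Omega_s|=1$ for every $s\in\G$. Thus every fiber of $\pi$ is a single orbit $q$, and $V_q$ is mapped isomorphically onto a germ of $S$. So $\pi$ is smooth and surjective, and $\C_+\times X\to X\times_SX$ is \'etale and bijective. Hence $\pi$ is a principal $\C_+$-bundle. It is trivial since $S$ is affine.\qed

{\bf Proof of Corollary 2.} Parts (1) and (2) follow from (iii) and (iv). In (3), the variety $Y=\C^n//T$ is normal, and it is acyclic by [KPR]. The induced $\C_+$-action on $Y$ is free. Indeed, the closed $T$-orbit over a fixed point would be $\C_+$-stable, and $\C_+$ can act on a torus only trivially. By (1), the action on $Y\times\C^{3-\dim Y}$ is a translation. So there is a regular function $t$ with $\partial t=1$ on this threefold, hence on $Y$, and hence on $\C^n$.\qed

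\st{Remark}{5.2} In Corollary 2 (2) one cannot replace $H^3(X,\Z)$ by $H_3(X,\Z)$ or by $H^3(X,\Q)$. The derivation $x\partial_y+2y\partial_z$ defines a free action on the factorial threefold $\{y^2\ne xz\}\subset\C^3$, and the fibers over $x=0$ consist of two orbits. This threefold is homotopy equivalent to the mapping torus of the antipodal map of the 2-sphere, so $H_3=0$ and $H^3=\Z/2$.

\sect{6. A non-normal threefold.}
\medskip

We use Danielewski surfaces in the form given in [Fi]. Attach nonempty finite sets $\Lambda_c\subset\C$ to finitely many points $c$ of the $x$-line. The associated surface is a cylinder with coordinate $t$ outside these points. Its fiber over $c$ consists of disjoint lines indexed by $\lambda\in\Lambda_c$, with coordinates $(x,\,t-\lambda/(x-c))$ near the line $\lambda$. The surface is smooth, affine, and simply connected, and $\partial_t$ defines a free action on it. Its only reduced cohomology is $H^2=\bigoplus_c\Z^{\Lambda_c}/\Z(1,\dots,1)$, generated by the classes of the lines.
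\medskip

{\bf Proof of Theorem 3 (1).} Let $W$ be the surface with
$$\Lambda_0=\{0,\ 1,\ 3,\ -1/2,\ 1/3\},\qquad\Lambda_{-6}=\{0,\ -11/6,\ -11/2\}.$$
Modify $W\times\C_y$ by using the fiber coordinate $(y-k)/(x-c)$ instead of $y$ in the chart of the line $(c,\lambda)$, for the five triples
$$(c,\lambda,k)=(0,3,1),\ (0,-\tfrac12,2),\ (0,\tfrac13,3),\ (-6,-\tfrac{11}6,0),\ (-6,-\tfrac{11}2,0).$$
We get a locally trivial $\C$-bundle $\tilde X\to W$. It is an affine threefold with the free action $\partial_t$. Call the five planes over these lines {\em narrow}.

Let $\tilde Y\subset\tilde X$ be the closure of the surface $x=(y-1)(y-2)(y-3)$. For each of the five triples this cubic takes the value $c$ at $y=k$ with nonzero derivative. So $\tilde Y$ meets the corresponding narrow plane transversally in one line, which lies over $y=k$. It meets the other three planes transversally too. Thus $\tilde Y$ is a Danielewski surface over the $y$-line, with three lines over each of $y=0,1,2,3$ and no other reducible fibers.

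Put $\tau=y(y-1)(y-2)(y-3)$ and $t'=t-1/(2y-4)$. Near each of these twelve lines $t'-\lambda'/\tau$ is a fiber coordinate, where $\lambda'$ is as follows:
$$\begin{array}{c|c|c|c|c}
 & y=0 & y=1 & y=2 & y=3\\ \hline
\lambda & 0,\ -11/6,\ -11/2 & 0,\ 1,\ 3 & 0,\ 1,\ -1/2 & 0,\ 1,\ 1/3\\
\lambda' & 0,\ 1,\ 3 & 0,\ 1,\ 3 & 1,\ 3,\ 0 & 0,\ 3,\ 1
\end{array}$$
Let $Y$ be the Danielewski surface over the $\tau$-line with $\Lambda_0=\{0,1,3\}$. Then $(\tau,t')$ defines a finite equivariant morphism $\tilde Y\to Y$, the base change of $y\mapsto\tau$. Define $X$ by
$$\C[X]=\{f\in\C[\tilde X]:\ f|_{\tilde Y}\in\C[Y]\}.$$
This is an irreducible affine threefold, obtained from $\tilde X$ by pinching $\tilde Y$ onto $Y$ [Fe]. The action descends to $X$ and is free both on $Y$ and on $X\setminus Y=\tilde X\setminus\tilde Y$. It is not a translation, since its restriction to $Y$ is not.

Topologically $X=\tilde X\cup_{\tilde Y}Y$, so $X$ is simply connected. By the Mayer--Vietoris sequence it is contractible if
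$$H^2(\tilde X)\oplus H^2(Y)\longrightarrow H^2(\tilde Y)$$
is an isomorphism. Both sides are free of rank 8, so it suffices to check surjectivity. The quotient of $H^2(\tilde Y)$ by the classes of the narrow planes is $\Z^3$. Its coordinates are the differences of the coefficients of the lines $\lambda=1$ and $\lambda=0$ over $y=1,2,3$. The plane $(c,\lambda)=(0,1)$ gives the vector $(1,1,1)$. The lines $\lambda'=1$ and $\lambda'=3$ of $Y$ give $(1,-1,0)$ and $(0,1,1)$. These three vectors generate $\Z^3$.\qed

\sect{7. Higher dimensions.}

\st{Proposition}{7.1} {\em Let $\Phi:Z\to Y$ be an \'etale morphism of smooth irreducible affine varieties, and suppose that $(\Phi,a):Z\to Y\times\C$ is injective for some $a\in\C[Z]$. Then there is a smooth affine variety $X$ with a free $\C_+$-action and a smooth quotient morphism $\pi=(\pi_Y,x):X\to Y\times\C$ such that

{\rm (1)} $\pi$ is a trivial bundle over $x\neq0$;

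{\rm (2)} the divisor $E=\{x=0\}$ is equivariantly isomorphic to $Z\times\C$, and $\pi_Y|_E$ is induced by $\Phi$.

\noindent If $\Phi$ is a homology equivalence, so is $\pi$. If $\Phi$ is not injective, the action is not a translation.}

\proof Put $R=\C[Z]\supset R_0=\C[Y]$. Consider elements $u=\xi+x^ms$ of the polynomial ring $R[x,s]$, where $m\ge1$, $\xi\in R[x]$, and $\xi\equiv a\bmod x$. Put
$$B_u=R_0[x^{\pm1},u]\cap R[x,s],\qquad \bar B_u=B_u/xB_u\subset R[s],\qquad R_u=\bar B_u\cap R .$$
Then $R_u\supset R_0[a]$. Let $J_u$ be the set of nonzero $h\in R_u$ with $R_u[1/h]=R[1/h]$. It is nonempty, since $(\Phi,a)$ is birational onto its image. We shall find $u$ with $\bar B_u=R[s]$.

{\em Step 1. If $h\in J_u$, then $h^Ns\in\bar B_u$ for large $N$.} Lift $h$ to $\tilde h\in B_u$, and put $B=B_u[1/\tilde h]$, $C=R[x,s][1/\tilde h]$. Then $B/x^kB\subset C/x^kC$ for all $k$. As $R$ is \'etale over $R_0$, the inclusion $R\subset B/xB$ lifts to an $R_0$-homomorphism $R\to B/x^{m+1}B$. By uniqueness of lifts it agrees with the natural map $R\to C/x^{m+1}C$. So $\xi\equiv\beta\bmod x^{m+1}C$ for some $\beta\in B$. The element $(u-\beta)/x^m$ lies in $B$ and reduces to $s$, as required.

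{\em Step 2.} For $b\in R$ the substitution $s\mapsto b+xs$ takes $u$ to an element $u'$ of the same form, and maps $B_u$ into $B_{u'}$. Modulo $x$ it is evaluation at $s=b$. Hence $R_{u'}\supset R_u$ and $J_{u'}\supset J_u$. Moreover, $h^Nb\in R_{u'}$ whenever $h^Ns\in\bar B_u$. Note that $b$ can be chosen after $N$.

{\em Step 3.} Choose $u$ for which the common zero set $\Sigma\subset Z$ of $J_u$ is minimal. Let $\Sigma$ be defined by $h_1,\dots,h_k\in J_u$, and let $g_1,\dots,g_r$ generate $R$. The map $(\Phi,a)$ is injective on $\Sigma$, so it is generically an embedding of $\Sigma$. Hence, if $\Sigma\ne\emptyset$, there are $f,f_l\in R_0[a]$ with $f|_\Sigma\ne0$ and $fg_l=f_l$ on $\Sigma$ for all $l$. If $\Sigma=\emptyset$, put $f=1$ and $f_l=0$. In both cases there are $e,M\ge1$ such that
\begin{equation}
(fg_l-f_l)^e=\sum_ih_ip_{il},
\end{equation}
where the $p_{il}$ are polynomials of degree at most $M$ in $g_1,\dots,g_r$. Apply Steps 1 and 2 successively for $l=1,\dots,r$, with $b=g_l^{MN_l}$. We obtain a new $u$ such that $(h_ig_l^M)^{N_l}\in R_u$ for all $i,l$, where $N_l\ge 1$.

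Let $v$ be a valuation of $\C(Z)$ which is nonnegative on $R_u[1/f]$. Suppose that the least of the values $v(g_l)$ is negative, and take $l$ attaining it. Then $v(h_i)\ge-Mv(g_l)$ and $v(p_{il})\ge Mv(g_l)$. So the right side of (6) has nonnegative value, while the left side has value $ev(g_l)<0$. This contradiction shows that $R[1/f]$ is integral, hence finite, over $R_u[1/f]$. The corresponding finite morphism is injective and unramified, because $(\Phi,a)$ is. So it is a closed embedding, that is, $f\in J_u$. By minimality $\Sigma=\emptyset$. Thus $f=1$ and $R_u=R$, and Step 1 gives $\bar B_u=R[s]$.

{\em Step 4.} The ring $B_u$ is normal. So it contains a finitely generated normal subalgebra $B'\supset R_0[x,u]$ which maps onto $R[s]$. The dominant morphism $Z\times\C^2\to\operatorname{Spec}B'$ embeds $\{x=0\}$ as a closed subvariety $E$, and so is unramified along $\{x=0\}$. Since the target is normal, it is \'etale there [SGA, I.9.5]. Hence $\operatorname{Spec}B'$ is smooth along $E$, and $E$ is an open and closed subscheme of the divisor of $x$. The rest of this divisor is Cartier. Its complement $X$ is a smooth affine variety with $\C[X]=B_u$.

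The derivation $\partial_s$ preserves $B_u$, and its kernel there is $R_0[x]$. It has no zeros on $E=Z\times\C$, and $\partial_su=x^m$. This gives (1) and (2). The morphism $\pi$ is smooth, because $x$ is smooth and $\pi_Y$ is smooth on every fiber of $x$. The claim on homology follows from the five lemma applied to the Gysin sequences of $E\subset X$ and $Y\times 0\subset Y\times\C$. Finally, if $\Phi$ is not injective, some fiber of $\pi$ contains two orbits.\qed

The next example is built on a Chebyshev polynomial, like the \'etale endomorphisms of Dubouloz and Palka [DuPa].
\medskip

{\bf Proof of Theorem 3 (2).} Consider the smooth surfaces
$$\hat Y=\{\lambda\lambda'=g+g^{-1}\},\qquad \hat Z=\{\mu\mu'=\sigma-\sqrt3\},\quad\mbox{where }\sigma=k+k^{-1},$$
in $\C^*\times\C^2$, with coordinates $(g,\lambda,\lambda')$ and $(k,\mu,\mu')$. The formula
$$(g,\lambda,\lambda')=(k^3,\ \sigma\mu,\ (\sigma+\sqrt3)\mu')$$
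defines a morphism $\hat Z\to\hat Y$ of degree 3. It is \'etale, since the nowhere vanishing form $dg\wedge d\lambda/(g\lambda)$ pulls back to the nowhere vanishing form $3\,dk\wedge d\mu/(k\mu)$.

The function $a=(k-k^{-1})\mu$ separates the points of each fiber. Indeed, a point of a fiber is determined by $k$. If $\lambda\ne0$, then $a/\lambda=(k^2-1)/(k^2+1)$ and $g=k^3$ determine $k$. If $\lambda=0$, then either $\sigma=0$ and $a\ne0$, or $\sigma=\sqrt3$ and $a=0$. So $a$ determines $k$ up to inversion, and $g=\pm\sqrt{-1}$ distinguishes $k$ from $k^{-1}$.

Each surface has a free involution which inverts the first coordinate and changes the signs of the other two. Our morphism is equivariant and $a$ is invariant. Passing to the quotients we get $\Phi:Z\to Y$ of degree 3 as in Proposition 7.1.

The projections of $\hat Y$ and $\hat Z$ to $\C^*$ induce isomorphisms of fundamental groups, and both surfaces have Euler characteristic 2. So $Y$ and $Z$ have infinite dihedral fundamental groups and Euler characteristic 1. Hence both have $H_1=(\Z/2)^2$ and, being affine, $H_i=0$ for $i\ge2$. On the dihedral groups $\Phi$ triples translations and sends reflections to reflections, so it is an isomorphism on $H_1$. Proposition 7.1 gives the required fourfold. For $n>4$ multiply it by $\C^{n-4}$.\qed

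Alp\"oge's map sends a cubic with a marked simple root to the cubic, as was observed by Jiang (see [vD]). We use the same idea for the family $cT^3+T^2-\alpha T+c\gamma$. For $c=0$ it has the finite roots $0$ and $\alpha$. We discard the second one, and this makes it possible to separate the points of each fiber by one function.
\medskip

{\bf Proof of Theorem 3 (3).} On $Z=\C^3$ with coordinates $(z,y,v)$ put $e=1+3zy$, $\omega=1-5zy+\frac{61}3z^2y^2+z^3v$, and
$$c=ze,\quad \alpha=\frac{3e^3\omega^2-2e\omega-1}{z},\quad \gamma=\frac{\omega(1+e\omega-2e^3\omega^2)}{z^3},\quad a=-e^2\omega .$$
Modulo $z^3$ we have $e\omega\equiv1-2zy+\frac{16}3z^2y^2$ and $e^3\omega^2\equiv1-zy+\frac83z^2y^2$. So $\Phi=(c,\alpha,\gamma)$ is a polynomial map to $Y=\C^3$. The functions $p=1/z$, $c$, and $w=-\omega/z^2$ identify $\{z\ne0\}$ with $\C^*\times\C^2$, and their Jacobian is $3z$. With $T=cw$ we have
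$$\alpha=3cT^2+2T-p,\qquad\gamma=w(2cT^2+T-p),\qquad a=cT .$$
Hence $\partial(\alpha,\gamma)/\partial(w,p)=-p$, and $\Phi$ has Jacobian $-3$.

For $c\ne0$ the points of a fiber of $\Phi$ correspond bijectively to the simple roots $T$ of $cT^3+T^2-\alpha T+c\gamma$, with $p$ equal to the derivative at the root. So $\Phi$ has degree 3, and $a$ separates these points. The set $c=0$ has two components. On $e=0$ we have $a=0$, $\alpha=-p$, and $\gamma=-pw$. On $z=0$ we have $a=-1$, $\alpha=y$, and $\gamma+3v\in\C[y]$. Thus $(\Phi,a)$ is injective. Proposition 7.1 gives a fivefold $X$ with a free action which is not a translation and has quotient $\C^4$.

We claim that $X\times\C^3\simeq\C^8$. Extend the projection $E\to Z=\C^3$ to a morphism $g:X\to\C^3$. For $(P,\beta)\in X\times\C^3$ put
$$\zeta=g(P)+x\beta,\qquad \eta=\frac{\pi_Y(P)-\Phi(\zeta)}x,\qquad
t\cdot(P,\beta)=\Bigl(t\cdot P,\ \beta-\frac{g(t\cdot P)-g(P)}x\Bigr).$$
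Both numerators vanish for $x=0$. So we get a free action on $X\times\C^3$ and an invariant morphism $\Psi=(x,\zeta,\eta)$ to $\C^7$. Over $x\ne0$ it is a trivial $\C_+$-bundle. On $E\times\C^3=Z\times\C_s\times\C^3$ it has the form
$$(\zeta,s,\beta)\mapsto\bigl(0,\ \zeta,\ \eta_0(\zeta,s)-\Phi'(\zeta)\beta\bigr),$$
where the Jacobian matrix $\Phi'(\zeta)$ is invertible. Hence $\Psi$ is smooth, and each of its fibers is one orbit. So it is a principal bundle over $\C^7$, which proves the claim.

Now let $\C_+$ act on $\C^n\simeq X\times\C^{n-5}$, $n\ge8$, through the first factor only. This action is free and its quotient is $\C^{n-1}$. Some fibers of the quotient morphism consist of three orbits, so it is not a translation.\qed

\begin{center} REFERENCES \end{center}

\noindent [DuPa] A. Dubouloz, K. Palka, {\em The Jacobian Conjecture fails for pseudo-planes}, Adv. Math. {\bf 339} (2018), 248--284.

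\noindent [Fe] D. Ferrand, {\em Conducteur, descente et pincement}, Bull. Soc. Math. France {\bf 131} (2003), 553--585.

\noindent [Fi] K.-H. Fieseler, {\em On complex affine surfaces with $\C^+$-action}, Comment. Math. Helv. {\bf 69} (1994), 5--27.

\noindent [Ga] S. Gao, {\em Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\noindent [Ka04] S. Kaliman, {\em Free $\C_+$-actions on $\C^3$ are translations}, Invent. Math. {\bf 156} (2004), 163--173; arXiv:math/0207156.

\noindent [Ka18] S. Kaliman, {\em Proper $G_a$-actions on $\C^4$ preserving a coordinate}, Algebra Number Theory {\bf 12} (2018), 227--258.

\noindent [KaSa] S. Kaliman, N. Saveliev, {\em $\C_+$-actions on contractible threefolds}, Michigan Math. J. {\bf 52} (2004), 619--625.

\noindent [KPR] H. Kraft, T. Petrie, J. D. Randall, {\em Quotient varieties}, Adv. Math. {\bf 74} (1989), 145--162.

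\noindent [Miy] M. Miyanishi, {\em Regular subrings of a polynomial ring}, Osaka J. Math. {\bf 17} (1980), 329--338.

\noindent [Mu] D. Mumford, {\em The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

\noindent [Na] R. Narasimhan, {\em On the homology groups of Stein spaces}, Invent. Math. {\bf 2} (1967), 377--385.

\noindent [Re] R. Rentschler, {\em Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris {\bf 267} (1968), 384--387.

\noindent [SGA] A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\noindent [Su] T. Sugiyama, {\em The moduli space of polynomial maps and their fixed-point multipliers}, Adv. Math. {\bf 322} (2017), 132--185.

\noindent [vD] R. van Dobben de Bruyn, {\em Divisors in projective bundles over the projective line whose complement is affine space}, arXiv:2608.27341.

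\noindent [Wi] J. Winkelmann, {\em On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds}, Math. Ann. {\bf 286} (1990), 593--612.

\noindent [Za] O. Zariski, {\em Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. {\bf 78} (1954), 155--168.

\end{document}
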